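\documentclass[twocolumn,prl]{revtex4}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\rhoAB}{\rho_{\A\otimes\B}}
\newcommand{\rhoN}{\rho_{[1,n]}}
\newcommand{\rhoPN}{\rho_{1,[p,n]}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\newcommand{\pure}[1]{\ketbra{#1}{#1}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Ehat}{\hat{\mathbb{E}}}
\newcommand{\FCS}{\textsf{FCS}}
\newcommand{\EoF}{\textsf{EoF}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Entanglement in Finitely Correlated States by Exact Recovery of the Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

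\begin{abstract}
We give a short proof of a theorem of Michalakis and Nachtergaele: in a pure finitely correlated state (\FCS), the entanglement of formation between one spin and the next $n-1$ spins tends exponentially fast to that between the spin and the memory of the state. We observe that the map from the memory to the $n-1$ spins can be undone exactly, by a local operation whose probability of failure is exponentially small. Both halves of the theorem then follow from the same monotonicity property, and no continuity estimate for the entropy is needed. The proof bounds the relative error, applies also to the concurrence, and gives an explicit length at which the entanglement criterion of Benatti, Hiesmayr, and Narnhofer becomes sufficient.
\end{abstract}

\maketitle

A finitely correlated state~\cite{FNW2}, or matrix product state, is produced by a finite-dimensional ``memory'' that emits the spins of a chain one at a time. Questions about entanglement in the chain can therefore be put to the memory, whose size does not grow with the number of spins.

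Benatti, Hiesmayr, and Narnhofer~\cite{BHN} showed that a spin can be entangled with the spins to its right only if it is entangled with the memory, and they left the converse open. Michalakis and Nachtergaele~\cite{MN} settled it by proving that the two entanglements of formation differ by an exponentially small amount. Their proof, given again in~\cite{Thesis}, is the only earlier one we know. It uses the classification of the ensembles of a density matrix to parametrize an optimal decomposition of the state of the spins, and builds from this a decomposition of the spin-memory state. The two are then compared term by term, through trace-norm estimates and Fannes' inequality.

We replace these steps by the inversion of one matrix. The easy half of the theorem holds because a local operation turns the memory into the spins. We show that the other half holds because a local operation turns the spins back into the memory.

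The ingredients are old. The monotonicity we use is due to Bennett \textit{et al.}~\cite{BDSW} (see also~\cite{Vidal}). Our estimate~(\ref{gram}) is a form of the approximate isometry property found by Fannes, Nachtergaele, and Werner~\cite[Sec.~5]{FNW2} (see also~\cite{KLP}). Inverting a block of sites is a standard device for matrix product states~\cite{PVWC}, and our recovery map is a probabilistic version~\cite{KU,KPP} of Knill-Laflamme error correction~\cite{KL}. Our contribution is to notice that together they give the theorem. We derive each of them below, starting from the standard form of a pure \FCS{} and the concavity of the entropy.

\section{The setup and main result}

The setting is that of~\cite{MN}. Let $\A$, the $d\times d$ matrices, be the algebra of one spin, and let $\B$, the $b\times b$ matrices, be that of the memory. A pure translation invariant \FCS{} has the following standard form~\cite{FNW2,FNW}. It is generated by a linear map $V:\Cx^d\otimes\Cx^b\to\Cx^b$ with $VV^\dagger=\one$ and a non-singular density matrix $\rho\in\B$. The transfer operator
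\[
\Ehat(B)=V(\one_\A\otimes B)V^\dagger
\]
satisfies $\Tr\rho\,\Ehat(B)=\Tr\rho B$. Its eigenvalue $1$ is simple, and its other eigenvalues lie in the open unit disk.

Put $\Ehat^\infty(B)=\Tr(\rho B)\one$, and fix any $\lambda\in(0,1)$ larger than the moduli of those other eigenvalues. By the Jordan form there is a $c>0$ such that
\begin{equation}
\|\Ehat^m(B)-\Ehat^\infty(B)\|\le c\lambda^m\|B\|_1,\qquad m\ge0,
\label{mixing}
\end{equation}
where $\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ the trace norm.

The emission of $m$ spins is described by the isometry $W_m:\Cx^b\to(\Cx^d)^{\otimes m}\otimes\Cx^b$, where $W_0=\one$ and $W_{m+1}=(\one\otimes V^\dagger)W_m$. By induction, $W_{m+k}=(\one\otimes W_k)W_m$ and
\begin{equation}
W_m^\dagger(\one\otimes B)W_m=\Ehat^m(B).
\label{transfer}
\end{equation}
The two states to be compared are that of the first spin with the memory and that of the first $n$ spins:
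\begin{align}
\rhoAB&=V^\dagger\rho V,\nonumber\\
\rhoN&=\Tr_\B\bigl[(\one_\A\otimes W_{n-1})\rhoAB(\one_\A\otimes W_{n-1})^\dagger\bigr].
\label{states}
\end{align}

It is convenient not to normalize the vectors in a decomposition. We therefore extend the von Neumann entropy $S$ homogeneously to all matrices $X\ge0$, by
\[
H(X)=(\Tr X)\,S(X/\Tr X),\qquad H(0)=0.
\]
Then $H\ge0$, and the concavity of $S$ reads
\begin{equation}
H(X+Y)\ge H(X)+H(Y).
\label{concave}
\end{equation}

\begin{defn}[Entanglement of Formation,~\cite{BDSW}]
An ensemble for a density matrix $\sigma$ on a finite-dimensional space $\Hs_1\otimes\Hs_2$ is a finite family of vectors with $\sigma=\sum_l\pure{\psi_l}$. The entanglement of formation (\EoF) of $\sigma$ is the infimum over all ensembles
\[
E(\sigma)=\inf\sum_l H\bigl(\Tr_2\pure{\psi_l}\bigr).
\]
\end{defn}

For our states $\Hs_1=\Cx^d$ is the spin at site $1$, so that $0\le E\le\log d$. When $K$ acts on the second factor, we also write $K$ for $\one\otimes K$. The next lemma is a form of the monotonicity of the \EoF{} under local operations.

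\begin{lem}[Monotonicity,~\cite{BDSW}]\label{lem:mono}
Let $K_1,\dots,K_s:\Hs_2\to\Hs_2'$ satisfy $\sum_jK_j^\dagger K_j\le\kappa\one$. If $\sigma$ and $\tau=\sum_jK_j\sigma K_j^\dagger$ are density matrices, then $E(\tau)\le\kappa E(\sigma)$.
\end{lem}

\begin{proof}
Given a vector $\psi$, let $X$ and $X_j$ be the reduced matrices on $\Hs_1$ of $\psi$ and $K_j\psi$. For every $A\ge0$,
\[
\sum_j\Tr AX_j=\sum_j\bra{\psi}A\otimes K_j^\dagger K_j\ket{\psi}\le\kappa\Tr AX.
\]
Thus $\kappa X=\sum_jX_j+Y$ with $Y\ge0$. Since $H(Y)\ge0$, inequality~(\ref{concave}) gives $\sum_jH(X_j)\le\kappa H(X)$. As $\psi$ runs through an ensemble for $\sigma$, the vectors $K_j\psi$ form an ensemble for $\tau$. Sum over $\psi$ and take the infimum.
\end{proof}

We can now state the theorem of~\cite{MN}, with a relative error in place of an absolute one.

\begin{thm}\label{thm:main}
Given a pure translation invariant \FCS, set $a_m=c\,\Tr(\rho^{-1})\,\lambda^m$. For all $n\ge2$,
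\begin{equation}
0\le E(\rhoAB)-E(\rhoN)\le a_{n-1}\,E(\rhoAB).
\label{main}
\end{equation}
In particular, the difference is at most the exponentially decaying quantity $\epsilon(n)=a_{n-1}\log d$.
\end{thm}

As in~\cite{MN}, the rate $\lambda$ may be taken arbitrarily close to the second largest modulus of an eigenvalue of $\Ehat$.

\section{Proof of the Theorem}

Put $m=n-1$ and diagonalize $\rho=\sum_{j=1}^b r_j\pure{j}$. Define
\[
K_j=(\one\otimes\bra{j})W_m:\ \Cx^b\to(\Cx^d)^{\otimes m}.
\]
Equations~(\ref{states}) and~(\ref{transfer}) become
\begin{equation}
\rhoN=\sum_jK_j\rhoAB K_j^\dagger,\quad
K_i^\dagger K_j=\Ehat^m(\ketbra{i}{j}).
\label{kraus}
\end{equation}
Since $\sum_jK_j^\dagger K_j=\Ehat^m(\one)=\one$, Lemma~\ref{lem:mono} gives the lower bound in~(\ref{main}), which is the inequality of~\cite{BHN}.

For the upper bound we may assume $a_m<1$, as otherwise it follows from $E\ge0$. Arrange the $K_j$ in a block row,
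\[
F=\bigl(\,r_1^{-1/2}K_1\ \ \cdots\ \ r_b^{-1/2}K_b\,\bigr),\qquad G=F^\dagger F.
\]
Because $\Ehat^\infty(\ketbra{i}{j})=r_j\delta_{ij}\one$, the $(i,j)$ block of $G-\one$ is $(r_ir_j)^{-1/2}(\Ehat^m-\Ehat^\infty)(\ketbra{i}{j})$. The squared norm of a block matrix is at most the sum of the squared norms of its blocks, so~(\ref{mixing}) yields
\begin{equation}
\|G-\one\|\le c\lambda^m\Bigl(\sum_{i,j}\frac1{r_ir_j}\Bigr)^{1/2}=a_m.
\label{gram}
\end{equation}

Hence $F$ has the left inverse $L=G^{-1}F^\dagger$, and $\|L\|^2=\|LL^\dagger\|=\|G^{-1}\|\le(1-a_m)^{-1}$. Write $L$ as a block column with entries $L_i:(\Cx^d)^{\otimes m}\to\Cx^b$. In terms of blocks, $LF=\one$ and the bound on $\|L\|$ say that
\[
L_iK_j=\sqrt{r_j}\,\delta_{ij}\one,\qquad
\sum_iL_i^\dagger L_i\le\frac{\one}{1-a_m}.
\]
By the first relation and~(\ref{kraus}), the $L_i$ recover the memory exactly:
\begin{equation}
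\sum_iL_i\,\rhoN\,L_i^\dagger=\sum_jr_j\,\rhoAB=\rhoAB.
\label{recovery}
\end{equation}
By the second relation and Lemma~\ref{lem:mono},
\[
(1-a_m)\,E(\rhoAB)\le E(\rhoN).
\]
This is the upper bound in~(\ref{main}), and the theorem is proved.\hfill$\square$

\medskip
A second result of~\cite{MN}, whose proof is sketched there, concerns the state $\rhoPN$ of site $1$ and a distant interval $[p,n]$. It too follows from~(\ref{gram}), uniformly in $n$.

\begin{thm}\label{thm:distant}
With $a_m$ as above, $E(\rhoPN)\le a_{p-2}\log d$ whenever $n\ge p\ge2$.
\end{thm}

\begin{proof}
Put $m=p-2$. We may again assume $a_m<1$. The derivation of~(\ref{gram}) is valid for every $m\ge0$ and gives $G\ge(1-a_m)\one$. Multiplying the $(i,j)$ blocks by $\sqrt{r_ir_j}$, we find that the unital map
\[
\Phi=a_m^{-1}\bigl(\Ehat^m-(1-a_m)\Ehat^\infty\bigr)
\]
has a positive semidefinite block matrix $[\Phi(\ketbra{i}{j})]_{i,j}$. This is Choi's criterion~\cite{Choi} for $\Phi$ to be completely positive.

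For an observable $C$ of the $k=n-p+1$ spins in $[p,n]$, let $C'=W_k^\dagger(C\otimes\one)W_k$. By~(\ref{transfer}) and~(\ref{states}),
\[
\Tr\rhoPN(A\otimes C)=\Tr\rhoAB\bigl(A\otimes\Ehat^m(C')\bigr).
\]
Substituting $\Ehat^m=(1-a_m)\Ehat^\infty+a_m\Phi$ gives
\[
\rhoPN=(1-a_m)\,\rho_1\otimes\rho_{[p,n]}+a_m\tau
\]
for some density matrix $\tau$. The first term has an ensemble of product vectors, which contribute no entropy. Any ensemble for the second contributes at most $a_m\log d$.
\end{proof}

For large $p$ more is known. Ferydouni, Jackson, and Scalet~\cite{FJS} show, also from the Choi matrix of a power of the transfer operator, that $\rhoPN$ is then separable.

\section{Discussion}

The recovery~(\ref{recovery}) does not require $G$ to be close to the identity, but only to be invertible. If $g_m$ is the smallest eigenvalue of $G$, the proof gives
\begin{equation}
g_{n-1}\,E(\rhoAB)\le E(\rhoN)\le E(\rhoAB).
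\label{sandwich}
\end{equation}
To see when $g_m>0$, write $V^\dagger\xi=\sum_s\ket{s}\otimes v_s\xi$. The components of $F(\xi_1,\dots,\xi_b)$ are the numbers $\Tr(v_{s_m}\cdots v_{s_1}X)$, where $X=\sum_jr_j^{-1/2}\ketbra{\xi_j}{j}$. Thus $g_m>0$ exactly when the products of $m$ matrices $v_s$ span $\B$. Under our assumptions on $\Ehat$ and $\rho$, the quantum Wielandt inequality~\cite{SPWC} guarantees this for all $m\ge b^4$. The conjecture of~\cite{BHN} therefore holds at a length that depends only on the size of the memory: for every $n>b^4$, site $1$ is entangled with $[2,n]$ if and only if $\rhoAB$ is entangled.

In examples $g_m$ is easy to compute. For the AKLT state~\cite{AKLT} we have $\rho=\one/2$ and $\Ehat^m(B)=\mu B+(1-\mu)\Ehat^\infty(B)$, with $\mu=(-1/3)^m$. The eigenvalues of $G$ are $1+3\mu$ and $1-\mu$, so by~(\ref{sandwich}) the relative error is at most $3^{2-n}$.

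Finally, the proof of~(\ref{main}) used very little about the state or the entropy. The particular form of $\rhoAB$ played no role. Hence the spin at site $1$ may be replaced by an interval of any length ending at that site, with the same $a_{n-1}$. Of $S$ we used only that it is non-negative and concave. Hence~(\ref{main}) and~(\ref{sandwich}) hold for the convex roof of any such function of the reduced state. This includes the concurrence, which corresponds to $X\mapsto\sqrt{2(1-\Tr X^2)}$ and is the quantity computed in the examples of~\cite{BHN}.

\end{document}
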